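# Two-hadron interference fragmentation functions at large invariant mass: a QCD calculation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate in QCD the T-odd interference fragmentation functions of a proton-pion pair of large invariant mass, keeping their dependence on the transverse momentum of the quark. When the quark lies close to the plane of the pair, the two chiral-odd functions are not power suppressed. To all orders in $\alpha_s$ they factorize into the single-hadron Collins function and a gluon fragmentation function, with a coefficient that we give through next-to-leading order. They obey $H_1^{\sphericalangle}=-(\vec k_T\cdot\vec R_T/\vec R_T^{\,2})\,H_1^\perp$, while $G_1^\perp$ has no leading-power term there. In impact-parameter space, the analyzing power of the difference $p\pi^+-p\pi^-$ follows from single-hadron functions and contains no power of the pair mass.

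## I. Introduction

Bianconi, Boffi, Jakob and Radici calculated the three leading-twist T-odd fragmentation functions (FF) of a hadron pair, $G_1^\perp$, $H_1^\perp$ and $H_1^{\sphericalangle}$, for a proton and a pion on the Roper resonance [1], using the classification of Ref. [2]. They relied on a diquark spectator model with assumed vertices and no scale dependence. Here we derive the same three functions from QCD for pairs of large invariant mass $M_h$.

These functions turn the spin of a quark into an angular correlation of unpolarized hadrons. The chiral-odd ones, like the Collins function of a single hadron [3], give access to transversity [4]. They have since been calculated in improved spectator models [5], in the quark-jet model [6] and in the string+${}^3P_0$ model [7]. To our knowledge, every calculation that keeps the quark transverse momentum $\vec k_T$ rests on a model of hadronization.

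The closest QCD result is due to Zhou and Metz [8]. They integrated over $\vec k_T$ and expressed the remaining interference FF at large $M_h$, at lowest order, through twist-three correlators, including a three-parton one. Its analyzing power falls as $1/M_h$. Higher-order calculations of hadron pairs [9] concern unpolarized partons.

We show that the integration over $\vec k_T$ removes the leading spin effect. A pair of large mass comes from a hard splitting $q\to qg$. The component of $\vec k_T$ in the plane of the pair measures the momentum fraction of this splitting. The normal component is small, and it is sensitive at leading power to the Collins effect of the daughter quark. A quark polarized *in* the plane of the pair is therefore analyzed without power suppression.

Several ideas are taken from earlier work. Factorization for an out-of-plane momentum is known for unpolarized three-jet observables [10] and for boson-jet correlations, where linearly polarized gluons enter [11]. The separation of two nearby jets was developed in Ref. [12], and the Collins effect following a hard spin transfer in Ref. [13]. What is new is the factorization of the spin-dependent two-hadron correlator, the resulting expressions for its T-odd functions, and the relations among them.

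Section II collects definitions and kinematics. Section III derives the functions and Sec. IV discusses their consequences. Section V summarizes, and the Appendix gives the one-loop coefficient with a check.

## II. Fragmentation functions for a widely separated proton-pion pair

Let $a^-=n\cdot a$ with $n^2=0$, and let $\bar w=1-w$ for any fraction $w$. We work in a frame where $P_h=P_p+P_\pi$ has no transverse components, and define

$$z=P_h^-/k^-,\qquad \xi=P_p^-/P_h^-,\qquad \vec R_T=\vec P_{pT}=-\vec P_{\pi T},\qquad R=|\vec R_T| .$$

At large mass $M_h^2\simeq R^2/(\xi\bar\xi)$. The color-averaged projections of the quark correlator are [1,2]

$$\Delta^{[\Gamma]}=\frac1{4z}\sum_X\int\frac{du^+d^2u_T}{(2\pi)^3}\,e^{ik\cdot u}\,{\rm Tr}\Big[\langle0|\psi(u)|p,\pi,X\rangle\langle p,\pi,X|\bar\psi(0)|0\rangle\,\Gamma\Big]_{u^-=0}.\tag{1}$$

Each field carries a future-pointing Wilson line along $n$. The usual soft subtraction [14], recalled in Sec. III C, introduces a renormalization scale $\mu$ and a rapidity scale $\zeta$. The four leading functions are defined by

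$$\Delta^{[\gamma^-]}=D_1,\qquad \Delta^{[\gamma^-\gamma_5]}=\frac{\epsilon_T^{ij}R_{Ti}k_{Tj}}{M_pM_\pi}\,G_1^\perp,\qquad \Delta^{[i\sigma^{i-}\gamma_5]}=\frac{\epsilon_T^{ij}\big(R_{Tj}H_1^{\sphericalangle}+k_{Tj}H_1^\perp\big)}{M_p+M_\pi}.\tag{2}$$

We choose transverse axes $\vec e_{\rm in}=\vec R_T/R$ and $\vec e_{\rm out}$, oriented so that $\epsilon_T^{ij}e_{{\rm out},j}=e^i_{\rm in}$. The projections then form a matrix in the spin space of the quark,

$$\Delta=D_1+\Delta^{[\gamma^-\gamma_5]}\sigma_L+\frac{k_{\rm out}H_1^\perp}{M_p+M_\pi}\,\sigma_{\rm in}-\frac{R\,H_1^{\sphericalangle}+k_{\rm in}H_1^\perp}{M_p+M_\pi}\,\sigma_{\rm out},\tag{3}$$

where $\sigma_L$ measures helicity. With relativistically normalized states, the density of pairs is

$$\frac{dN}{dz\,d\xi\,d^2k_T\,d^2R_T}=\frac{z^2}{16\pi^3\xi\bar\xi}\,\Delta .\tag{4}$$

A transverse boost, $\vec a_T\to\vec a_T+a^-\vec\beta$, preserves minus components. It also preserves the good components of the quark field and the gluon field strengths $F^{-i}$, so spin labels can be carried unchanged between such frames. The separation of the two hadrons is described by the boost-invariant vector

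$$\vec v=\frac{\vec P_{pT}}{z\xi}-\frac{\vec P_{\pi T}}{z\bar\xi}=\frac{\vec R_T}{z\xi\bar\xi}.\tag{5}$$

Suppose that the proton belongs to a jet of momentum $l_p$, with $l_p^-=xk^-$, and the pion to a jet of momentum $l_\pi$, with $l_\pi^-=\bar xk^-$. Boosting each hadron to zero transverse momentum leaves its jet with

$$\vec k_p=\vec l_{pT}-x\bar\xi\,\vec v,\qquad \vec k_\pi=\vec l_{\pi T}+\bar x\xi\,\vec v .$$

These are the transverse arguments of the single-hadron FF. If soft radiation carries $\vec k_s$, momentum conservation gives

$$\vec k_T=(x-\xi)\,\vec v+\vec k_p+\vec k_\pi+\vec k_s .\tag{6}$$

The last three vectors are small compared with $v$. Hence $k_{\rm in}$ fixes all longitudinal fractions,

$$x=\xi+z\xi\bar\xi\,\frac{\vec k_T\cdot\vec R_T}{R^2},\qquad y_p=\frac{z\xi}{x},\qquad y_\pi=\frac{z\bar\xi}{\bar x},\tag{7}$$

while $k_{\rm out}$ is the sum of three small contributions. The invariant mass squared of the two jets is $s=x\bar x\,v^2$.

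Let $b$ be Fourier conjugate to $k_{\rm out}$, and let $\Lambda$ denote the hadronic scale, including $M_p$. We expand in

$$\lambda=\frac{\max(\Lambda,1/b)}{R}\ll1\tag{8}$$

at fixed $x,y_p,y_\pi\in(0,1)$. Light-quark masses are neglected at the scale $R$, and logarithms are understood in all power estimates.

## III. Coplanar factorization

We use two published results, both valid at leading power to all orders of perturbation theory.

- The leading regions of a decay amplitude consist of a hard part, jets attached to it by one physically polarized parton each, and soft gluons [14].
- In each region the amplitude is the product of a hard amplitude, one collinear matrix element for each jet, and a matrix element of Wilson lines along the jets. The soft overlap is removed from each collinear factor [15]. For a collinear field that splits into two jets, the hard amplitude is the splitting amplitude with its poles subtracted [12].

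As in every transverse-momentum-dependent factorization formula, the collinear factors are then evaluated between hadronic states.

We first identify the regions. The two hadrons cannot belong to one jet, because $v$ is a hard scale. Suppose there is a third jet. The two observed jets lie in the plane, so the normal momentum $l_{\rm out}$ of the third enters $k_{\rm out}$ additively. The hard part is smooth in $l_{\rm out}$ on the scale $R$, except at its soft and collinear boundaries, which belong to regions with fewer jets. The integral over $l_{\rm out}$ with weight $e^{ibl_{\rm out}}$ therefore costs at least a factor $1/(bR)$.

Exactly two jets remain. By flavor conservation, one is initiated by the quark $q$ and the other by a gluon. Suppressing color and Wilson lines inside the jets,

$$\langle X_qX_gX_s|\bar\psi|0\rangle\simeq\sum_{a={\rm in,out}}\langle X_q|\bar\psi|0\rangle\;{\cal S}^a\;\langle X_g|A^a|0\rangle\;\langle X_s|Y_qY_gY_n^\dagger|0\rangle .\tag{9}$$

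Here $a$ is the linear polarization of the gluon and $Y$ denotes a soft Wilson line. The color structure is unique, and the soft factor does not act on spin.

### A. Splitting amplitudes

Each ${\cal S}^a$ is a $2\times2$ matrix from the spin of the parent quark to that of the daughter. Two symmetries fix its form to all orders.

Chirality conservation makes ${\cal S}^a$ commute with $\sigma_L$, so it is a combination of $1$ and $\sigma_L$. Reflection in the plane of the splitting acts on the spin by conjugation with $\sigma_{\rm out}$, which reverses $\sigma_L$. The same reflection preserves the polarization "in" and reverses the polarization "out". Therefore

$${\cal S}^{\rm in}\propto\tfrac12(A_++A_-)\,1,\qquad {\cal S}^{\rm out}\propto\tfrac12(A_+-A_-)\,\sigma_L .\tag{10}$$

The amplitudes $A_\pm$ describe a gluon with helicity of the same or the opposite sign as that of the quark. Emission of a gluon polarized in the plane preserves the transverse spin of the quark, and emission of one polarized out of the plane reverses it.

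Let $w$ be the fraction kept by the quark. We normalize the squared amplitudes $P_a(w)$ so that the splitting probability is

$$\frac{\alpha_s}{2\pi^2}\sum_aP_a(w)\,dw\,\frac{d^2v}{v^2}.\tag{11}$$

Through one loop, in the $\overline{\rm MS}$ scheme (see the Appendix),

$$\begin{aligned}
P_{\rm in}(w)&=C_F\frac{(1+w)^2}{2\bar w}\Big\{1+\frac{\alpha_s}{2\pi}\Big[h+(C_A-C_F)\frac{\bar w}{1+w}\Big]\Big\},\\
P_{\rm out}(w)&=C_F\frac{\bar w}{2}\Big\{1+\frac{\alpha_s}{2\pi}\big[h+C_A-C_F\big]\Big\},
\end{aligned}\tag{12}$$

where

$$h=-C_A\Big[\frac12\ln^2\frac{\bar ws}{\mu^2}-\frac{7\pi^2}{12}+{\rm Li}_2(w)\Big]+(C_A-2C_F)\Big[\ln w\,\ln\frac s{\mu^2}+\frac12\ln^2w+{\rm Li}_2(\bar w)\Big].\tag{13}$$

At lowest order the sum of the two $P_a$ is $C_F(1+w^2)/\bar w$ and their difference is $2C_Fw/\bar w$. These are the familiar unpolarized and transversity kernels.

### B. Jet factors

The correlator (1) is integrated over $k^+$, and the hard amplitude does not depend on the virtualities of the jets. Each jet is therefore integrated over its small light-cone component, which turns it into a single-hadron FF. By Eq. (6), all of these FF are probed at the same separation $b\,\vec e_{\rm out}$.

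- **Quark jet.** For an unpolarized hadron $h$ of mass $M$, the projections are $D_1^{h/q}$ and $\epsilon_T^{ij}k_{Tj}H_1^{\perp h/q}/M$. The second defines the Collins function, with the sign convention of Eq. (2). The Fourier transform of the number density is

$$y^2\!\int\! d^2k\;e^{ibk_{\rm out}}\Big[D_1^{h/q}+\frac{k_{\rm out}\sigma_{\rm in}-k_{\rm in}\sigma_{\rm out}}{M}H_1^{\perp h/q}\Big]=d_h+i\,c_h\,\sigma_{\rm in},\tag{14}$$

with

$$d_h=2\pi y^2\!\int_0^\infty\! k\,dk\,J_0(bk)\,D_1^{h/q},\qquad c_h=2\pi y^2\!\int_0^\infty\! k\,dk\,J_1(bk)\,\frac kM\,H_1^{\perp h/q}.\tag{15}$$

- **Gluon jet.** By parity and rotational invariance, the Fourier-transformed density is a combination of $\delta^{ij}$ and $b^ib^j$ in the polarization indices. It is thus diagonal in our basis. We write its eigenvalues as

$$g_h^{\rm in}=g_h\,(1+r_h),\qquad g_h^{\rm out}=g_h\,(1-r_h).\tag{16}$$

Here $g_h$ is the analogue of $d_h$ for an unpolarized gluon, and $r_h$ is the relative size of the linearly polarized gluon FF. For $b\ll1/\Lambda$, $r_h$ is of order $\alpha_s$ [11].

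### C. Soft factor

Let $p_1$ and $p_2$ be the light-like momenta of the proton and pion jets, and let $p_0$ be any vector along $n$. To regulate rapidity divergences, we damp the Wilson line $t\,p_i$ by $e^{-\delta_it}$ [16].

The separation $b\,\vec e_{\rm out}$ is orthogonal to all three directions. By Lorentz invariance and parity, the three-line soft factor $S_3$ can depend only on $b^2$, $\mu$ and

$$\ell_{ij}=\ln\frac{2p_i\cdot p_j\,\mu^2}{\delta_i\delta_j}.$$

For the ordinary two-line soft factor of a quark or gluon, $\ln S_{q,g}(\ell)$ is linear in $\ell$ [14,16]. Set $\ell_i=\ln(\zeta_i\mu^2/\delta_i^2)$. The standard regulator-independent definitions are

$$F_i(\zeta_i)={\cal J}_i\,S_i^{1/2}(\ell_i)\quad(i=1,2),\qquad \Delta(\zeta)=\Delta_{\rm uns}\,S_q^{-1/2}(\ell_0),\qquad \zeta=\frac{(2k\cdot p_0)^2}{\zeta_0}.\tag{17}$$

Here $F_i$ is any of the single-hadron functions above, ${\cal J}_i$ is its collinear factor with the soft overlap removed, and $S_i$ is $S_q$ or $S_g$ as appropriate. The quantity $\Delta_{\rm uns}$ is Eq. (1) before any subtraction.

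We choose the three scales so that $\zeta_i\zeta_j=(2p_i\cdot p_j)^2$ for every pair. Then $\ell_{ij}=(\ell_i+\ell_j)/2$. Using $2p_1\cdot p_2=x\bar xv^2$, $p_1\cdot p_0=x\,k\cdot p_0$ and $p_2\cdot p_0=\bar x\,k\cdot p_0$, the unique solution is

$$\zeta_1=x^2v^2,\qquad \zeta_2=\bar x^2v^2,\qquad \zeta=v^2 .\tag{18}$$

The square of Eq. (9) gives $\Delta_{\rm uns}\propto P_a\,{\cal J}_1{\cal J}_2\,S_3$. With Eq. (17) this becomes $\Delta(v^2)\propto P_a\,F_1F_2\,\Sigma$, where

$$\Sigma=\frac{S_3}{\big[S_q(\ell_0)\,S_1(\ell_1)\,S_2(\ell_2)\big]^{1/2}} .\tag{19}$$

No other factor in this relation depends on the regulators, so $\Sigma$ cannot depend on them either. But the three $\delta_i$ vary the three $\ell_i$ independently, and the directions enter $\Sigma$ only through the $\ell_i$. It follows that $\Sigma=\Sigma(b,\mu)$. It is a single function for all hadrons, all kinematics and both assignments of quark and gluon.

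At one loop, exchange between lines $i$ and $j$ gives $-{\bf T}_i\cdot{\bf T}_j\,\varphi(\ell_{ij})$, where $C_F\varphi$ is the one-loop term of $\ln S_q$. The same function $\varphi$ appears because each pair of lines can be boosted back to back with $b$ transverse. Linearity of $\varphi$ and color conservation give

$$\sum_{i<j}(-{\bf T}_i\cdot{\bf T}_j)\,\frac{\varphi(\ell_i)+\varphi(\ell_j)}2=\frac12\sum_i{\bf T}_i^2\,\varphi(\ell_i),\tag{20}$$

which cancels the denominator of Eq. (19). At two loops $\ln S_3$ is still a sum of such dipoles [10], so the same algebra applies. Hence $\Sigma=1+O(\alpha_s^3)$ in perturbation theory.

### D. Evaluation of the fragmentation functions

The density of pairs is the splitting probability (11) times the two jet densities and the soft factor, subject to Eq. (6). The separation of the jets differs from $\vec v$ by $\vec k_p/x-\vec k_\pi/\bar x$. This shift has unit Jacobian and is negligible in the hard part. The remaining changes of variables are

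$$dy_p\,dy_\pi=\frac{z\,dz\,d\xi}{x\bar x},\qquad \frac{d^2v}{v^2}=\frac{d^2R_T}{R^2},\qquad \int dx\;\delta\big(k_{\rm in}-(x-\xi)v\big)=\frac1v .\tag{21}$$

Together with Eq. (11) they give the prefactor $\alpha_sz/(2\pi^2x\bar x\,vR^2)$. Dividing by the factor in Eq. (4) turns it into $\pi{\cal N}$, with

$${\cal N}=\frac{8\,\alpha_s(\mu)\,\xi^2\bar\xi^2}{x\bar x\,R^3}.\tag{22}$$

The spin sum follows from Eqs. (10), (14) and (16), using $\sigma_L\sigma_{\rm in}\sigma_L=-\sigma_{\rm in}$:

$$\sum_a g^a\,{\cal S}^{a\dagger}(d+ic\,\sigma_{\rm in})\,{\cal S}^a\;\propto\; d\,\big(P_{\rm in}g^{\rm in}+P_{\rm out}g^{\rm out}\big)+ic\,\big(P_{\rm in}g^{\rm in}-P_{\rm out}g^{\rm out}\big)\,\sigma_{\rm in}.\tag{23}$$

Because the gluon matrix is diagonal, the relative phase of the two splitting amplitudes drops out. No term proportional to $\sigma_L$ or $\sigma_{\rm out}$ appears.

We add the two assignments of hadrons to partons. With $\eta_{\rm in}=1$ and $\eta_{\rm out}=-1$, define

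$$\begin{aligned}
U(b)&=\sum_a\big[P_a(x)\,d_p\,g_\pi^a+P_a(\bar x)\,d_\pi\,g_p^a\big],\\
T(b)&=\sum_a\eta_a\big[P_a(x)\,c_p\,g_\pi^a+P_a(\bar x)\,c_\pi\,g_p^a\big].
\end{aligned}\tag{24}$$

Proton functions are evaluated at $(y_p,b;\mu,x^2v^2)$ and pion functions at $(y_\pi,b;\mu,\bar x^2v^2)$.

The pair correlator is evolved from $v^2$ to any $\zeta$ by the quark Collins-Soper kernel $K_q(b,\mu)$. We have thus obtained

$$\int dk_{\rm out}\,e^{ibk_{\rm out}}\,\Delta=\pi{\cal N}\,E(b)\,\big[U+i\,T\,\sigma_{\rm in}\big],\qquad E(b)=\Sigma(b,\mu)\,\Big(\frac{\zeta}{v^2}\Big)^{K_q(b,\mu)/2}.\tag{25}$$

The functions $E$ and $U$ are even in $b$, and $T$ is odd. Inverting Eq. (25) and comparing with Eq. (3) gives the main result:

$$D_1={\cal N}\int_0^\infty db\,\cos(bk_{\rm out})\,E(b)\,U(b),\tag{26}$$

$$H_1^\perp={\cal N}\,(M_p+M_\pi)\int_0^\infty db\,\frac{\sin(bk_{\rm out})}{k_{\rm out}}\,E(b)\,T(b),\tag{27}$$

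$$H_1^{\sphericalangle}=-\frac{\vec k_T\cdot\vec R_T}{R^2}\,H_1^\perp,\qquad G_1^\perp=0 .\tag{28}$$

These relations hold to all orders in $\alpha_s$, with corrections to each entry of the matrix (3) of order $\lambda D_1$. They apply to any pair of unpolarized hadrons. No convolution over momentum fractions remains, since Eq. (7) fixes them all.

## IV. Analytical results

Table I shows the size of the four entries of Eq. (3).

| Quark polarization | Entry of $\Delta$ | At $k_{\rm out}\sim\Lambda$ | Integrated over $\vec k_T$ |
|---|---|---|---|
| none | $D_1$ | $\Lambda^{-1}R^{-3}$ | $R^{-2}$ |
| in the plane | $k_{\rm out}H_1^\perp/(M_p+M_\pi)$ | $\Lambda^{-1}R^{-3}$ | $0$ |
| normal to the plane | $(RH_1^{\sphericalangle}+k_{\rm in}H_1^\perp)/(M_p+M_\pi)$ | at most $R^{-4}$ | $\Lambda R^{-3}$ [8] |
| longitudinal | $Rk_{\rm out}G_1^\perp/(M_pM_\pi)$ | at most $R^{-4}$ | $0$ |

*Table I. Power counting at large $R$, without logarithms and Sudakov factors.*

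The in-plane entry is as large as the unpolarized one, but it is odd in $k_{\rm out}$ and disappears on integration. Only the normal entry survives in the collinear interference FF. By Eq. (28) its leading term vanishes point by point, which agrees with the $1/M_h$ suppression found in Ref. [8].

For $k_{\rm out}\sim R$, both hadrons are described at leading power by unpolarized collinear FF. Chirality conservation in the hard part then sets both chiral-odd functions to zero. Equations (27) and (28) therefore contain their whole leading-power part.

The normalization can be checked at lowest order. Integrating Eq. (26) over $\vec k_T$, with $dk_{\rm in}=v\,dx$, and setting $z_p=z\xi$, $z_\pi=z\bar\xi$, gives

$$\frac{dN}{dz_p\,dz_\pi\,d^2R_T}=\frac{\alpha_sC_F}{2\pi^2R^2}\int_{z_p}^{1-z_\pi}\frac{dx}{x\bar x}\,\frac{1+x^2}{\bar x}\,D_1^{p/q}\Big(\frac{z_p}x\Big)D_1^{\pi/g}\Big(\frac{z_\pi}{\bar x}\Big)+(p\leftrightarrow\pi).\tag{29}$$

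This is the known unpolarized result [8,17].

In the configuration plotted in Ref. [1], $\vec k_T\cdot\vec R_T=0$, one has $x=\xi$ and $y_p=y_\pi=z$. At large mass $H_1^\perp$ is then the only T-odd function with a leading term, and $H_1^{\sphericalangle}$ changes sign across this line. Reference [1] found $G_1^\perp$ numerically smaller than the other two functions. Here the hierarchy is parametric: $G_1^\perp/H_1^\perp$ is at most of order $\Lambda^2/R^2$ for $k_{\rm out}\sim\Lambda$.

The sharpest prediction concerns the difference between $p\pi^+$ and $p\pi^-$ pairs, which we denote by $\delta$. Charge conjugation gives $g^a_{\pi^+}=g^a_{\pi^-}$, so the terms of Eq. (24) in which the pion comes from the gluon cancel. In the spirit of Bessel weighting [18], consider

$${\cal A}(b)=\frac{\displaystyle\int dk_{\rm out}\,\sin(bk_{\rm out})\,\frac{k_{\rm out}}{M_p+M_\pi}\,\delta H_1^\perp}{\displaystyle\int dk_{\rm out}\,\cos(bk_{\rm out})\,\delta D_1}.\tag{30}$$

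By Eq. (25) this equals $\delta T/\delta U$. The soft function, the Collins-Soper kernel and $g_p$ all cancel, leaving

$${\cal A}(b)=\frac{\tau(\bar x)+r_p}{1+\tau(\bar x)\,r_p}\;\frac{c_{\pi^+}-c_{\pi^-}}{d_{\pi^+}-d_{\pi^-}} ,\tag{31}$$

where

$$\tau(w)\equiv\frac{P_{\rm in}-P_{\rm out}}{P_{\rm in}+P_{\rm out}}=\frac{2w}{1+w^2}\Big[1-\frac{\alpha_s(\sqrt s)}{4\pi}(C_A-C_F)\frac{\bar w\,(1-w^2)}{1+w^2}+O(\alpha_s^2)\Big].\tag{32}$$

The last factor in Eq. (31) is the Collins analyzing power for the charge difference of single pions, which has been extracted from data [19]. Both it and $r_p$ are independent of $\mu$ and $\zeta$, because the evolution is multiplicative and does not depend on spin. At leading power, the pair mass thus enters ${\cal A}$ only through the running coupling in Eq. (32).

For a symmetric splitting,

$$\tau(\tfrac12)=\tfrac45\Big[1-\frac{\alpha_s}{8\pi}+O(\alpha_s^2)\Big].$$

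Apart from the correction due to $r_p$, the pair retains about 80% of the single-pion analyzing power. Since $x$ can be varied at fixed $y_p$ and $y_\pi$, the $x$ dependence of Eq. (31) also separates $r_p$ from the Collins ratio.

The scale dependence, which the spectator model lacks, is fixed as well. For $\mu\sim v$ the coefficients (12) contain no large logarithms. The logarithms of $bv$ are summed by the standard evolution of the single-hadron functions [14] and by $E(b)$. In momentum space this broadens the distribution in $k_{\rm out}$ and dilutes the asymmetry, as it does for every Collins asymmetry [20]. The broadening cancels in Eq. (31).

## V. Summary

We have derived the three T-odd interference FF of a proton-pion pair from QCD for large invariant mass and a quark near the plane of the pair. Earlier results for the unintegrated functions came from models, and the earlier QCD result covered one integrated, power-suppressed combination at lowest order.

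The two chiral-odd functions are present at leading power. They are given by Eqs. (27) and (28) in terms of the Collins function and the gluon FF, with no three-parton correlator and no two-hadron input. The function $G_1^\perp$ has no leading term in this region. The hard coefficients are given at next-to-leading order. The remaining soft function is universal, equals one through two loops, and cancels in the analyzing power (31).

The derivation has the same standing as other all-order factorization formulas and is not a nonperturbative proof. The single-hadron FF remain inputs. The result requires $R\gg M_p$, so it does not apply at the Roper mass, where models such as that of Ref. [1] are still needed.

## Appendix

Here we derive Eq. (12) and test the rapidity scales (18).

In $4-2\epsilon$ dimensions, the unrenormalized one-loop helicity amplitudes for $q\to qg$ are [21], up to a common factor and terms of order $\epsilon$,

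$$A_+=1+\frac{\alpha_s}{4\pi}\,c_\epsilon\big[f+(C_A-C_F)\bar w\big],\qquad A_-=w\Big[1+\frac{\alpha_s}{4\pi}\,c_\epsilon f\Big].\tag{A1}$$

Here $c_\epsilon=1-\pi^2\epsilon^2/12+\dots$, $s$ stands for $s+i0$, and

$$f=-C_A\Big[\frac1{\epsilon^2}\Big(\frac{\mu^2}{-\bar ws}\Big)^{\epsilon}+{\rm Li}_2(w)\Big]+(C_A-2C_F)\Big[\frac{w^{-\epsilon}-1}{\epsilon^2}\Big(\frac{\mu^2}{-s}\Big)^{\epsilon}+{\rm Li}_2(\bar w)\Big].\tag{A2}$$

For on-shell partons the loop corrections to the jet and soft factors are scaleless. The hard amplitude is therefore obtained by dropping the poles.

The finite part of ${\rm Re}(c_\epsilon f)$ is the function $h$ of Eq. (13). Its constant $-7\pi^2/12$ is the sum of $-\pi^2/2$, from the continuation to $s>0$, and $-\pi^2/12$, from $c_\epsilon$. Inserting the finite amplitudes into

$$P_{\rm in,out}=\frac{C_F}{2\bar w}\,|A_+\pm A_-|^2$$

gives Eq. (12).

The one-loop anomalous dimensions of the single-hadron functions are [14,16]

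$$\gamma_q(\zeta)=\frac{\alpha_s}\pi\,C_F\Big[\frac32+\ln\frac{\mu^2}\zeta\Big],\qquad \gamma_g(\zeta)=\frac{\alpha_s}\pi\Big[\frac{\beta_0}2+C_A\ln\frac{\mu^2}\zeta\Big],\tag{A3}$$

with $\gamma=d\ln F/d\ln\mu$ and $\beta_0=11-2n_f/3$. The pair correlator is built from the same quark operator, so it also evolves with $\gamma_q$. Equations (18) and (25) then require

$$\frac{d\ln(\alpha_sP_a)}{d\ln\mu}=\gamma_q(v^2)-\gamma_q(w^2v^2)-\gamma_g(\bar w^2v^2)=\frac{\alpha_s}\pi\Big[2C_F\ln w+C_A\ln\frac{\bar w^2v^2}{\mu^2}-\frac{\beta_0}2\Big].\tag{A4}$$

Differentiating Eq. (13) directly gives

$$\frac{d\ln(\alpha_sP_a)}{d\ln\mu}=\frac{\alpha_s}{\pi}\Big[C_A\ln\frac{\bar ws}{\mu^2}-(C_A-2C_F)\ln w-\frac{\beta_0}2\Big].\tag{A5}$$

For $s=w\bar wv^2$ the two expressions coincide. The scales (18) were obtained from the Wilson lines alone, so this is an independent check for both color factors.

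## References

[1] A. Bianconi, S. Boffi, R. Jakob and M. Radici, Phys. Rev. D 62, 034009 (2000), hep-ph/9907488.

[2] A. Bianconi, S. Boffi, R. Jakob and M. Radici, Phys. Rev. D 62, 034008 (2000).

[3] J. C. Collins, Nucl. Phys. B 396, 161 (1993).

[4] J. C. Collins, S. F. Heppelmann and G. A. Ladinsky, Nucl. Phys. B 420, 565 (1994); R. L. Jaffe, X. Jin and J. Tang, Phys. Rev. Lett. 80, 1166 (1998).

[5] M. Radici, R. Jakob and A. Bianconi, Phys. Rev. D 65, 074031 (2002); A. Bacchetta and M. Radici, Phys. Rev. D 74, 114007 (2006).

[6] H. H. Matevosyan, A. Kotzinian and A. W. Thomas, arXiv:1709.08643.

[7] A. Kerbizi, X. Artru, Z. Belghobsi, F. Bradamante and A. Martin, Phys. Rev. D 97, 074010 (2018); for recent StringSpinner results see arXiv:2612.07815.

[8] J. Zhou and A. Metz, Phys. Rev. Lett. 106, 172001 (2011), arXiv:1101.3273.

[9] L.-B. Chen, W.-L. Ju, H. Xing and T.-Z. Yang, arXiv:2611.35668.

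[10] A. Gao, H. T. Li, I. Moult and H. X. Zhu, Phys. Rev. Lett. 123, 062001 (2019); A. Gao, T.-Z. Yang and X. Zhang, arXiv:2411.09428.

[11] Y.-T. Chien et al., arXiv:2005.12279 and arXiv:2205.05104.

[12] C. W. Bauer, F. J. Tackmann, J. R. Walsh and S. Zuberi, arXiv:1106.6047.

[13] F. Yuan, Phys. Rev. Lett. 100, 032003 (2008).

[14] J. C. Collins, *Foundations of Perturbative QCD* (Cambridge University Press, 2011).

[15] I. Feige and M. D. Schwartz, arXiv:1403.6472.

[16] M. G. Echevarria, I. Scimemi and A. Vladimirov, Phys. Rev. D 93, 054004 (2016); JHEP 09, 004 (2016).

[17] F. A. Ceccopieri, M. Radici and A. Bacchetta, hep-ph/0703265; D. Pitonyak et al., arXiv:2305.11995.

[18] D. Boer, L. Gamberg, B. Musch and A. Prokudin, JHEP 10, 021 (2011).

[19] Z.-B. Kang, A. Prokudin, P. Sun and F. Yuan, Phys. Rev. D 93, 014009 (2016).

[20] D. Boer, Nucl. Phys. B 603, 195 (2001).

[21] Z. Bern, L. Dixon and D. A. Kosower, Nucl. Phys. B 437, 259 (1995); Z. Bern, V. Del Duca, W. B. Kilgore and C. R. Schmidt, Phys. Rev. D 60, 116001 (1999).
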